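\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\s}{\mathbf{s}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}

\title{Counting Cluster Structures with Scattering Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

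\begin{document}
\maketitle

\begin{abstract}
Consider a cluster variety with principal coefficients in which the negative chamber of the scattering diagram gives an open torus. We prove that every chamber then gives an open torus, that there are no other open tori, and that the cluster structures on the variety are in bijection with the subfans of the diagram. We also determine how many cluster structures a cluster variety of full rank can carry. With at most three mutable variables there are at most two. With four or more there can be infinitely many, even on an affine variety of finite type that satisfies the full Fock--Goncharov conjecture. With five or more, their quivers can lie in infinitely many mutation classes.
\end{abstract}

\section{Introduction}

\subsection{Subfans and cluster structures}

Gross, Hacking, Keel and Kontsevich \cite{GHKK} attach a scattering diagram $\mathfrak D$ to a skew-symmetrizable matrix. Each chamber $\cC$ of $\mathfrak D$ carries a torus $T_\cC$, and wall-crossing compares these tori by formal power series. We call a connected component of the adjacency graph of the chambers a \emph{subfan}. The subfan $\Delta^+$ of the positive chamber $\cC^+$ is the cluster complex, and its tori glue to the cluster variety $\mathcal A_{\rm prin}$. The negative chamber $\cC^-$ lies in a subfan $\Delta^-$, which can differ from $\Delta^+$.

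This happens for the Markov quiver, the oriented triangle with double arrows. For that quiver, Zhou \cite[Theorems 1.1 and 1.2]{Z} proved the full Fock--Goncharov conjecture for $\mathcal A_{\rm prin}$, and showed that $\Delta^+$ and $\Delta^-$ give two non-equivalent cluster structures on one variety. Zhou asked for a diagram with further subfans, and whether they give further cluster structures \cite[Section 1.3]{Z}.

Our first result treats all matrices and all subfans. Throughout, a cluster structure is of type $\mathcal A$, with invertible frozen variables and an extended exchange matrix of full rank (Definition~\ref{def:structure}). This includes type $\mathcal A_{\rm prin}$. We impose no compatibility between two structures on the same variety.

\begin{Theorem}[cf.\ Theorem \ref{thm:bij}]\label{A}
Let $V$ be the spectrum of the ring of regular functions on $\mathcal A_{\rm prin}$, for any skew-symmetrizable matrix. Suppose that wall-crossing identifies $T_{\cC^-}$ with an open subset of $V$. Then $\cC\mapsto T_\cC$ is a bijection from the chambers of $\mathfrak D$ to the open tori in $V$. It induces a bijection from the subfans of $\mathfrak D$ to the cluster structures on $V$.
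\end{Theorem}

The hypothesis is the case $\cC=\cC^-$ of the conclusion, so it cannot be weakened. It holds when there is a reddening sequence, for the Markov quiver, and for the quivers in Theorem~\ref{C}.

\subsection{The number of cluster structures}

The next theorem needs no hypothesis on the negative chamber. We write $n$ for the number of mutable variables.

\begin{Theorem}[cf.\ Corollary \ref{cor:cones}, Theorem \ref{thm:three}]\label{B}
The spectrum of an upper cluster algebra of full rank has at most countably many cluster structures. If $n\le3$ it has at most two, and only one if there is a reddening sequence. In particular, the two structures found by Zhou for the Markov quiver are the only ones.
\end{Theorem}

For $n\ge4$, let $Q_n$ be the quiver on $\{1,\dots,n\}$ with double arrows
\[
1\Rightarrow2\Rightarrow3\Rightarrow1,\qquad i\Rightarrow j\quad\text{for all } i<j \text{ with } j\ge4 .
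\]

\begin{Theorem}[cf.\ Proposition \ref{prop:fg}, Theorems \ref{thm:inf} and \ref{thm:types}]\label{C}
Let $n\ge4$, and let $V$ be the spectrum of the upper cluster algebra of $Q_n$, with any coefficients of full rank.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $V$ is an affine variety of finite type with infinitely many pairwise non-equivalent cluster structures.
\item[$(2)$] If $n\ge5$, the quivers of these structures lie in infinitely many mutation classes.
\item[$(3)$] With principal coefficients, the full Fock--Goncharov conjecture holds and Theorem~\ref{A} applies. So the scattering diagram has infinitely many subfans, one for each cluster structure.
\end{enumerate}
\end{Theorem}

Thus the largest possible number of cluster structures is $1$ for $n\le2$, it is $2$ for $n=3$, and it is $\aleph_0$ for every $n\ge4$. The matrix of $Q_4$ has Pfaffian $12$, so it needs no frozen variables. This gives an affine fourfold with infinitely many cluster structures, and by Theorem~\ref{B} four is the least possible dimension.

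We do not know whether a reddening sequence forces uniqueness when $n\ge4$, nor whether infinitely many mutation classes can occur when $n=4$.

\subsection{Technical framework: Tropical cones and folding}

In Section~\ref{sec:cones} we show that all cluster structures on $V$ share a $2$-form and a tropical space. Each seed has a positive and a negative cone in this space, and two such cones are equal or disjoint. In Section~\ref{sec:bij} we compare these cones with the factorizations of the wall-crossing from $\cC^+$ to $\cC^-$. In Section~\ref{sec:three} a descent argument locates all the cones when $n\le3$. In Section~\ref{sec:inf} we use folding to perform Zhou's change of cluster structure on a Markov subquiver of a larger quiver. Alternating this operation with a mutation never leads back to an earlier structure.

\subsection{Background and related work}

The closest earlier work is \cite{Z}, whose folding construction we use in Section~\ref{sec:inf}. The pair $\Delta^\pm$ has been studied for all once-punctured closed surfaces by Yurikusa \cite{Y} and by Mandel and Qin \cite{MQ}. The sum of the entries of a $g$-vector is a known obstruction to reachability for the Markov quiver \cite{P}, and such obstructions pass from subquivers to quivers by work of Muller \cite{Mu}.

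Corti \cite{Co} studies arbitrary torus charts on log Calabi--Yau varieties, and points out that it is hard to describe all of them in dimension greater than two. Lemma~\ref{lem:torus} is a symplectic version of the description of the divisors outside a torus given in \cite{Co,GHK}. The factorization property of scattering diagrams is due to Kontsevich and Soibelman \cite{KS}. Proposition~\ref{prop:linear}(c) is an analogue, for seeds that need not be mutation equivalent, of tropical duality \cite{NZ} and theta reciprocity \cite{CMMM}. To separate mutation classes we use Cao's $F$-invariant \cite{Cao}.

\section{Tropical cones of cluster structures}\label{sec:cones}

\subsection{Seeds and cluster structures}

We work over $\CC$ and write $[a]_+=\max(a,0)$. A \emph{seed} in a field $K$ is a tuple $\s=(x_1,\dots,x_m;\e)$. Here the $x_i$ are algebraically independent generators of $K$, and $\e$ is an integer $n\times m$ matrix of rank $n$ whose left $n\times n$ block is skew-symmetrizable. The indices $k\le n$ are mutable and the others are frozen. Let $\e_k$ be the $k$th row and put $y_k=x^{\e_k}$. The mutation $\mu_k$ replaces $x_k$ by
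\[
x_k^*=x_k^{-1}x^{[-\e_k]_+}(1+y_k)
\]
and changes $\e$ by the usual rule. Put $L(\s)=\CC[x_1^{\pm1},\dots,x_m^{\pm1}]$. By \cite[Corollary 1.9]{BFZ}, the upper cluster algebra is
\begin{equation}\label{eq:up}
\up(\s)=L(\s)\cap L(\mu_1\s)\cap\dots\cap L(\mu_n\s).
\end{equation}
Direct substitution gives the following criterion.
\begin{itemize}
\item[$(*)$] An element of $L(\s)$ lies in $L(\mu_k\s)$ if and only if, for every $a>0$, its coefficient of $x_k^{-a}$ is divisible by $(1+y_k)^a$.
\end{itemize}
So a monomial lies in $\up(\s)$ exactly when its mutable exponents are non-negative, and the units of $\up(\s)$ are the scalar multiples of frozen monomials. Also $L(\s)=\up(\s)[1/x_1\cdots x_n]$.

Fix a seed $\s_0$, and put $R=\up(\s_0)$ and $V=\Spec R$.

\begin{Definition}\label{def:structure}
A \emph{seed of $R$} is a seed $\s$ in $K$ with $\up(\s)=R$. A \emph{cluster structure} on $V$ is the set of open tori $\Spec L(\s)$, where $\s$ runs through a mutation class of seeds of $R$. As in \cite[Section 5.2]{Z}, two structures are \emph{non-equivalent} if they have no torus in common.
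\end{Definition}

All seeds of $R$ have the same $m$ and $n$, since $m-n$ is the rank of $R^\times/\CC^\times$.

\subsection{The $2$-form and the tropical space}

Choose a rational skew-symmetric $m\times m$ matrix $\Omega$ whose $k$th row, for $k\le n$, is $d_k\e_k$ with $d_k>0$. In the seed $\s_0$ put
\[
\omega=\sum_{i<j}\Omega_{ij}\dlog x_i\wedge\dlog x_j .
\]
A form whose matrix is constant with rows $d_k\e_k$ keeps this shape under mutation, with the same $d_k$ \cite{GSV}. The volume form $\bigwedge_i\dlog x_i$ is mutation invariant up to sign.

Given a seed and $v\in\RR^m$, put $\deg_v\sum c_ax^a=\max\{\langle a,v\rangle\mid c_a\ne0\}$, and extend $\deg_v$ to $K^\times$ as a homomorphism. We call $v$ \emph{generic} if its entries are linearly independent over $\QQ$. Then every nonzero function has a unique leading term.

\begin{Lemma}\label{lem:form}
In any seed $\s'$ of $R$, the form $\omega$ has a constant matrix $\Omega'$, whose $k$th row is $d_k'\e_k'$ with $d_k'\neq0$ for $k\le n$. The volume forms of $\s_0$ and $\s'$ differ by a constant factor.
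\end{Lemma}

\begin{proof}
Write $\omega$, or the volume form of $\s_0$, in the frame $\dlog x_i'$, and let $h$ be a coefficient. Let $L_0,\dots,L_n$ be the rings in \eqref{eq:up} for $\s_0$, and put $f=x_1'\cdots x_n'$. The form is regular on each $\Spec L_k$, so
\[
h\in\bigcap_kL_k[1/f]=R[1/f]=L(\s').
\]
The derivations $x_j'\partial/\partial x_j'$ do not raise any degree function of $\s'$. Hence the coefficients of each $\dlog x_i$, and therefore $h$, have degree at most $0$ in every direction. So $h$ is constant.

This also applies to $\mu_k\s'$. Substituting the exchange relation in $\omega$ produces the non-constant part $\dlog(1+y_k')\wedge\sum_j\Omega'_{kj}\dlog x_j'$. It must vanish, so the $k$th row of $\Omega'$ is a multiple of $\e_k'$. In either seed, the vector fields that kill $R^\times$ are spanned by the $x_k\partial/\partial x_k$ with $k\le n$. Contraction with $\omega$ is injective on this space, as one sees in $\s_0$. Hence $d_k'\ne0$.
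\end{proof}

Let $\s,\s'$ be any two seeds of $R$, and let $\Omega,\Omega'$ be the matrices of $\omega$ in them. For generic $v$, let $E$ be the integer matrix whose $i$th column $Ee_i$ is the leading exponent of $x_i'\in L(\s)$. Comparing leading terms in the two forms gives
\begin{equation}\label{eq:E}
\det E=\pm1,\qquad \Omega=E\,\Omega'E^T .
\end{equation}
Indeed, $\det E$ is the ratio of the volume forms, and by symmetry its inverse is also an integer. In particular $\Omega'$ is rational.

The vector $v'=(\deg_vx_i')_i=E^Tv$ is again generic. So $\deg_v$, computed in $\s$, equals $\deg_{v'}$, computed in $\s'$. By continuity this holds for every $v$, with $v'=(\deg_vx_i')_i$. Thus the set $V^{\rm trop}$ of degree functions does not depend on the seed. Each seed identifies it with $\RR^m$, and the transition maps are piecewise linear homeomorphisms.

For $v\in V^{\rm trop}$ put $\gamma^\s(v)=\Omega v$, computed in $\s$. For generic $v$, \eqref{eq:E} gives
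\begin{equation}\label{eq:gamma}
\gamma^\s(v)=E\,\gamma^{\s'}(v).
\end{equation}
For $k\le n$ we have $\gamma^\s_k(v)=d_k\deg_vy_k$. So $\mu_k$ changes the sign of $\gamma_k$, and fixes the other mutable entries where $\gamma_k=0$. When all $d_i$ are positive, the rule is that for $g$-vectors under a change of initial seed:
\begin{equation}\label{eq:g}
\gamma_k\mapsto-\gamma_k,\qquad
\gamma_j\mapsto\gamma_j+[\e_{kj}]_+[\gamma_k]_+-[-\e_{kj}]_+[-\gamma_k]_+\quad(j\neq k,\ j\le n).
\end{equation}

\subsection{Positive and negative cones}

The \emph{positive} and \emph{negative cones} of a seed $\s$ of $R$ are
\[
\Xi^\pm(\s)=\{v\in V^{\rm trop}\mid \pm\gamma^\s_k(v)>0\text{ for all }k\le n\}.
\]
They are non-empty, open, and convex in the coordinates of $\s$.

\begin{Proposition}\label{prop:linear}
Let $\s,\s'$ be seeds of $R$. The following statements hold, as do those with $\Xi^+$ and $\Xi^-$ exchanged.
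\begin{enumerate}\itemsep=0pt
\item[$(a)$] There is $E\in{\rm GL}_m(\ZZ)$ such that, for all $v\in\Xi^+(\s')$, the vector $Ee_i$ is the unique exponent of $x_i'\in L(\s)$ of largest $v$-degree, and \eqref{eq:gamma} holds.
\item[$(b)$] For $k\le n$, the function $\gamma_k^\s$ does not vanish on $\Xi^+(\s')$.
\item[$(c)$] The exponent $Ee_i$ of $x_i'$ also has largest $w$-degree for every $w\in\Xi^-(\s)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $\gamma,\gamma'$ for $\gamma^\s,\gamma^{\s'}$. Replacing $\omega$ by $-\omega$ exchanges the two kinds of cones, so it suffices to prove the statements as given.

(a) Fix $v\in\Xi^+(\s')$, and let $P_i$ be the face of the Newton polytope of $x_i'$ on which $v$ is largest. For frozen $i$ it is a point. Each vertex of the Minkowski sum $\sum_i\gamma_i'(v)P_i$ has the form $E\gamma'(v)$, where $E$ is the matrix attached to generic points arbitrarily close to $v$. By \eqref{eq:gamma} and continuity, this vertex is $\gamma(v)$. So the sum is a point, and each $P_i$ is a point. Hence $E$ is locally constant on the connected set $\Xi^+(\s')$.

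(b) Apply (a) to both $\s$ and $\mu_k\s$. The transition map between these two seeds is then linear on $\Xi^+(\s')$. It is not linear near any point where $\gamma_k=0$.

(c) Take $v\in\Xi^+(\s')$ and $w\in\Xi^-(\s)$, with coordinates $v',w'$ in $\s'$. We have $w_i'=\deg_wx_i'\ge\langle Ee_i,w\rangle$, with equality for frozen $i$. Multiply by $\gamma_i'(v)$ and sum over $i$ to get
\[
\langle\Omega'v',w'\rangle\ge\langle\Omega v,w\rangle .
\]
Now exchange the seeds, use (a) on $\Xi^-(\s)$, and multiply by $-\gamma_i(w)$. This gives $-\langle\Omega w,v\rangle\ge-\langle\Omega'w',v'\rangle$, which by skew-symmetry is the opposite inequality. Hence $w_i'=\langle Ee_i,w\rangle$ for all $i$.
\end{proof}

\begin{Corollary}\label{cor:cones}
Let $\s,\s'$ be seeds of $R$.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] If one of the two cones of $\s$ meets one of the two cones of $\s'$, then they are equal.
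\item[$(b)$] $\Xi^+(\s)=\Xi^+(\s')$ if and only if $L(\s)=L(\s')$.
\item[$(c)$] If $\Xi^+(\s')=\Xi^\pm(\s)$, then the cones $\Xi^+$ of the mutation class of $\s'$ are exactly the cones $\Xi^\pm$ of the mutation class of $\s$.
\item[$(d)$] Distinct cluster structures are non-equivalent, and there are at most countably many.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) By Proposition~\ref{prop:linear}(b), each cone is contained in the other.

(b) If $L(\s)=L(\s')$, the monoid $R\cap L(\s)^\times$ shows that the mutable variables agree up to order and units. So the cones agree.

Conversely, suppose that the cones agree. Then $E$ preserves the frozen sublattice and the positive orthant in the quotient. After reordering the $x_i'$ and changing them by units, we may assume $E=1$. The transition map is then the identity on the cone, so the matrix for the reversed pair of seeds is also $1$. Thus $x_i$ occurs in the expansion of $x_i'$, and conversely. It follows that $\deg_vx_i'\ge\deg_vx_i\ge\deg_vx_i'$ for all $v$. So $x_i'$ is a scalar multiple of $x_i$.

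(c) The transition map is linear on the closure of the common cone, so it matches the facets. The closures of $\Xi^\pm(\s)$ and $\Xi^\pm(\mu_l\s)$ cover a neighbourhood of any interior point of the facet $\gamma_l^\s=0$. If this is the facet $\gamma_k^{\s'}=0$, then $\Xi^+(\mu_k\s')$ meets $\Xi^\pm(\mu_l\s)$. They are equal by (a), and we continue by induction.

(d) The first claim follows from (b) and (c). The second holds because distinct tori have disjoint open cones in $\RR^m$.
\end{proof}

\section{Building all cluster structures from the scattering diagram}\label{sec:bij}

\subsection{Scattering diagrams}

In this section $\s_0$ has principal coefficients. So $m=2n$, $\e=(B\mid I)$, and $\Omega$ is invertible. The ring $R$ is factorial \cite{CKQ}.

Put $L=L(\s_0)$ and $\widehat L=L\otimes_{\CC[y]}\CC[[y]]$. Let $G$ be the group of continuous automorphisms of $\widehat L$ that fix the frozen variables and multiply each mutable $x_i$ by a power series in $y$ with constant term $1$. An element of $G$ that maps $L$ onto itself sends monomials to monomials, and is therefore trivial.

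For $g\in\RR^n$ put $\nu\cdot g=\sum_i\nu_ig_i/d_i$. If $g$ is the mutable part of $\Omega v$, then $\nu\cdot g=\deg_vy^\nu$. Let $G_+^g$, $G_0^g$, $G_-^g$ be the subgroups of $G$ in which all non-constant terms $y^\nu$ of the series have $\nu\cdot g$ positive, zero, negative respectively. An element of $G$ has at most one factorization in $G_+^gG_0^gG_-^g$.

Let $\mathfrak D$ be the scattering diagram of $B$ in $\RR^n$. A \emph{chamber} is a connected component of the complement of the closure of the union of the nontrivial walls. Two chambers are \emph{adjacent} if their closures meet in codimension one. Let $\pp_{\cC,\cC'}\in G$ be the path-ordered product from $\cC$ to $\cC'$, with $\cC^\pm$ abbreviated to $\pm$. It is a product of Hamiltonian flows, so it preserves $\omega$ and the volume form. We use two facts from \cite[Theorem 1.17 and its proof]{GHKK}.
\begin{itemize}\itemsep=0pt
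\item[(S1)] If $g$ lies in a chamber $\cC$, then $\pp_{+,\cC}\in G_-^g$ and $\pp_{\cC,-}\in G_+^g$.
\item[(S2)] At a general point $g$ of a wall, $\pp_{+,-}$ has a factorization in $G_+^gG_0^gG_-^g$ whose middle factor is the wall-crossing at $g$. Hence a connected open set on which $\pp_{+,-}\in G_+^gG_-^g$ lies in a chamber.
\end{itemize}
Put $L_\cC=\pp_{\cC,+}(L)\subset\widehat L$ and $T_\cC=\Spec L_\cC$. We say that $T_\cC$ is \emph{open in $V$} if $R\subset L_\cC$ and $T_\cC\to V$ is an open immersion.

\begin{Theorem}\label{thm:bij}
Suppose that $T_{\cC^-}$ is open in $V$. Then $\cC\mapsto T_\cC$ is a bijection from the chambers to the open tori in $V$. Every chamber is a simplicial cone. The tori of each subfan form a cluster structure, and every cluster structure arises from exactly one subfan.
\end{Theorem}

\subsection{From a torus to a chamber}

The first lemma applies in particular to every open torus in $V$.

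\begin{Lemma}\label{lem:torus}
Let $L'\supset R$ be a Laurent polynomial ring with fraction field $K$. Suppose that each localization of $L'$ at a prime of height one is a localization of $R$ at a prime of height one. Then $L'=L(\s')$ for a seed $\s'$ of $R$.
\end{Lemma}

\begin{proof}
Since $R$ is factorial, $L'$ is obtained from $R$ by inverting a set of primes. Comparing unit groups, we see that there are $n$ of them, say $x_1',\dots,x_n'$, and that together with the frozen variables they are coordinates on $\Spec L'$. Put $O_k=R_{(x_k')}$, so that $R=L'\cap\bigcap_kO_k$.

The first paragraph of the proof of Lemma~\ref{lem:form} and the proof of \eqref{eq:E} apply to $L'$. So $\omega$ has a constant, rational, invertible matrix in these coordinates. Write its $k$th row as $d_k'\e_k'$, with $d_k'>0$ and $\e_k'$ a primitive integer vector. This defines a seed $\s'$.

By \eqref{eq:up}, $O_k$ is a local ring of one of the tori of $\s_0,\mu_1\s_0,\dots,\mu_n\s_0$. So $\omega$ is regular along the divisor $x_k'=0$, and the volume form is regular and nonzero there. The residue $d_k'\dlog y_k'$ of $\omega$ therefore vanishes, and $y_k'$ is constant on the divisor. Since $\e'$ has rank $n$, we can rescale the variables so that all $n$ constants are $-1$. Then $\xi=(1+y_k')/x_k'$ lies in $O_k$.

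Complete $x_k',y_k'$ to a system of coordinates by monomials $w_3,\dots,w_m$ that do not involve $x_k'$. The volume form is a unit of $O_k$ times $dx_k'\wedge d\xi\wedge dw_3\wedge\dots\wedge dw_m$. Hence $\xi,w_3,\dots,w_m$ are algebraically independent on the divisor. It follows that $O_k$ is the localization of $L(\mu_k\s')=\CC[\xi^{\pm1},y_k'^{\pm1},w^{\pm1}]$ at the prime $1+y_k'$. So $L'\cap O_k=L'\cap L(\mu_k\s')$, and $R=\up(\s')$.
\end{proof}

Let $\s'$ be a seed of $R$, and apply Proposition~\ref{prop:linear} to $\s_0$ and $\s'$. Let $\cC(\s')\subset\RR^n$ be the set of mutable parts of the vectors $\Omega v$ with $v\in\Xi^+(\s')$. It is the open simplicial cone spanned by the mutable parts of $Ee_1,\dots,Ee_n$. By part (c), after rescaling $x_i'$ we have
\[
x_i'=x^{Ee_i}F_i(y),
\]
where $F_i$ is a polynomial with constant term $1$. Let $\theta_{\s'}\in G$ be defined by $x^{Ee_i}\mapsto x_i'$. By part (a), $\theta_{\s'}\in G_-^g$ for all $g\in\cC(\s')$.

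\begin{Proposition}\label{prop:tochamber}
Suppose that $T_{\cC^-}$ is open in $V$. For every seed $\s'$ of $R$, the cone $\cC(\s')$ is a chamber, and $L_{\cC(\s')}=L(\s')$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:torus}, $L_{\cC^-}=L(\s^-)$ for a seed $\s^-$ of $R$. Both $\theta_{\s^-}$ and $\pp_{-,+}$ map $L$ onto this ring, so they are equal. The initial walls make every $y_k$ occur in $\pp_{-,+}$ to first order. Hence $\cC(\s^-)\subset\cC^-$, and equality holds by Corollary~\ref{cor:cones}(a).

Put $z_i=\pp_{-,+}(x_i)$. We have just seen that the mutable variables of $\s^-$ are the $z_i^{-1}$, up to units. In the coordinates $z$, the form $\omega$ has matrix $\Omega$, and $\Xi^+(\s^-)$ is the set where all $z^{\e_k}$ have negative degree.

Apply Proposition~\ref{prop:linear}, with signs exchanged, to $\s^-$ and $\s'$. It gives
\[
x_i'=c_i\,z^{a_i}H_i(z^{\e_1},\dots,z^{\e_n}),
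\]
where $H_i$ is a polynomial with constant term $1$, and $z^{a_i}$ is the leading monomial on $\Xi^-(\s')$. Comparing the lowest terms in $\widehat L$ shows that $a_i=Ee_i$ and $c_i=1$.

Let $u$ run through $\Xi^-(\s')$, written in the coordinates $z$. By \eqref{eq:gamma}, the mutable part of $\Omega u$ runs through $-\cC(\s')$. So the non-constant terms of $H_i$ satisfy $\nu\cdot g>0$ for $g\in\cC(\s')$. In other words, $\theta_+\colon x^{Ee_i}\mapsto x^{Ee_i}H_i(y)$ lies in $G_+^g$. By construction $\pp_{-,+}\theta_+=\theta_{\s'}$, that is,
\[
\pp_{+,-}=\theta_+\theta_{\s'}^{-1}\in G_+^gG_-^g\qquad\text{for all }g\in\cC(\s').
\]
By (S2), $\cC(\s')$ lies in a chamber $\cC$. By (S1) and uniqueness of the factorization, $\pp_{\cC,+}=\theta_{\s'}$, so $L_\cC=L(\s')$.

If $\cC$ were larger than $\cC(\s')$, it would contain an interior point of a facet. It would then meet some $\cC(\mu_k\s')$, and we would get $L(\mu_k\s')=L_\cC=L(\s')$. This is false.
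\end{proof}

\subsection{From a chamber to a torus}

\begin{Proposition}\label{prop:totorus}
Suppose that $T_{\cC^-}$ is open in $V$. For every chamber $\cC$ there is a seed $\s'$ of $R$ with $L_\cC=L(\s')$.
\end{Proposition}

\begin{proof}
In this proof put $z_i=\pp_{\cC,+}(x_i)$. Let $O\subset\RR^m$ be the open set of vectors $v$ for which the mutable part of $\Omega v$ lies in $\cC$. Fix a generic $w\in\RR^m$ with $\langle\e_k,w\rangle<0$ for all $k\le n$.

\emph{Step 1: $R\subset L_\cC$.} Let $f\in R$. Both $f$ and $\pp_{+,-}(f)$ lie in $L$, and
\[
\pp_{+,\cC}(f)=\pp_{-,\cC}(\pp_{+,-}(f)).
\]
Take $v\in O$. By (S1), the left side shows that the $v$-degrees of the terms of this series are bounded above, and the right side shows that they are bounded below. Since $O$ is open, there are finitely many terms. So $f\in L_\cC$. In particular
\begin{equation}\label{eq:GH}
x_i=z_iG_i,\qquad \pp_{-,+}(x_i^{-1})=z_i^{-1}H_i\qquad(i\le n),
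\end{equation}
where $G_i$ and $H_i$ are polynomials in the $z^{\e_k}$ with constant term $1$. For $v\in O$, the other terms have negative $v$-degree in $G_i$ and positive $v$-degree in $H_i$.

\emph{Step 2: $L_\cC$ has fraction field $K$.} Its fraction field $K_\cC$ is a finite extension of $K$. Let $\mathcal H\supset K$ be the field of Hahn series in the monomials $x^a$, $a\in\QQ^m$, arranged by decreasing $w$-degree. It is algebraically closed. So it suffices to show that there is only one $K$-embedding $\iota\colon K_\cC\to\mathcal H$.

Let $Ae_i$ be the leading exponent of $\iota(z_i)$. The derivations $x_j\partial/\partial x_j$ act termwise on $\mathcal H$ and commute with $\iota$. The form $\omega$ has matrix $\Omega$ in both $x$ and $z$, so comparing leading terms gives $\Omega=A\Omega A^T$. Thus $A$ is invertible and $u=A^Tw$ is generic.

Let $z^{\delta_i}$ be the $u$-leading monomial of $G_i$. By \eqref{eq:GH} we have $A^{-1}e_i=e_i+\delta_i$ for $i\le n$, and $A$ fixes the frozen $e_i$. Since $\Omega u=A^{-1}\Omega w$, we obtain
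\[
0=\langle\Omega(u-w),u-w\rangle=\sum_{i\le n}(\Omega w)_i\,\langle\delta_i,u-w\rangle .
\]
Here $(\Omega w)_i<0$ and $\langle\delta_i,u\rangle\ge0$, while $\langle\delta_i,w\rangle<0$ unless $\delta_i=0$. Hence all $\delta_i$ vanish, and $\iota(z_i)$ has leading term $x_i$.

Suppose that $\iota_1\ne\iota_2$ are two embeddings. Let $\delta<0$ be the largest degree of the series $\iota_1(z_i)/\iota_2(z_i)-1$. The non-constant terms of $G_i$ have negative $w$-degree, so $\iota_2(G_i)/\iota_1(G_i)-1$ has degree less than $\delta$ for every $i$. But the two ratios are equal by \eqref{eq:GH}. This is a contradiction.

\emph{Step 3: divisors.} We claim that $G_i$ and $H_j$ are coprime in $L_\cC$. Take a generic $v\in O$. The leading term of $G_i$ is the same for $v$ and for $w$, so the same is true of each of its factors. Likewise, each factor of $H_j$ has the same leading term for $-v$ and for $w$. A common factor has the same leading term for $v$ and $-v$, so it is a monomial.

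By \eqref{eq:GH}, the generic point of any prime divisor of $T_\cC$ therefore maps into $T_{\cC^+}$ or into $T_{\cC^-}$. The map is birational by Step 2. It is \'etale at this point because it preserves the volume form. So it induces an isomorphism of local rings there, and Lemma~\ref{lem:torus} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bij}]
Each $T_\cC$ is open in $V$ by Proposition~\ref{prop:totorus}. Each open torus has this form by Lemma~\ref{lem:torus} and Proposition~\ref{prop:tochamber}.

Suppose that $L_\cC=L_{\cC'}$. Then $\pp_{\cC,\cC'}$ preserves $L$, so it is trivial. By (S1), $\pp_{+,-}=\pp_{\cC,-}\pp_{+,\cC}$ is a factorization in $G_+^gG_-^g$ for all $g\in\cC\cup\cC'$, and hence for all $g$ in the convex hull. By (S2), $\cC=\cC'$.

So the chambers are exactly the simplicial cones $\cC(\s')$. The chambers adjacent to $\cC(\s')$ are the $\cC(\mu_k\s')$, one across each facet. Thus the subfans correspond to the cluster structures.
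\end{proof}

\section{Cluster structures in rank at most three}\label{sec:three}

In this section the coefficients are again arbitrary of full rank. We first show, for any $n$, that a positive cone avoids the imaginary region of each rank $2$ subquiver.

\begin{Lemma}\label{lem:bad}
Let $\s$ be mutation equivalent to $\s_0$, and let $\s'$ be any seed of $R$. Let $i,j\le n$ satisfy $p=\e_{ij}>0$, and put $q=-\e_{ji}$. There is no $v\in\Xi^+(\s')$ for which $\gamma=\gamma^\s(v)$ satisfies
\[
\gamma_i>0>\gamma_j,\qquad p\gamma_i>2|\gamma_j|,\qquad q|\gamma_j|>2\gamma_i .
\]
\end{Lemma}

\begin{proof}
Suppose that $v$ exists. The conditions are open and homogeneous, so we may assume that $\gamma'=\gamma^{\s'}(v)$ is integral. Then $x'^{\gamma'}$ lies in $R$, and its $v$-leading exponent in $\s$ is $\gamma$. Let $f$ be the sum of its terms with exponents in $\gamma+\ZZ\e_i+\ZZ\e_j$. It still satisfies the divisibility conditions $(*)$ at $i$ and $j$.

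Put $\lambda(a)=|\gamma_j|a_i+\gamma_ia_j$. Then $\lambda(\gamma)=0$. Since $pd_i=qd_j$, we have $\lambda=pd_i\langle\,\cdot\,,v\rangle$ on $\ZZ\e_i+\ZZ\e_j$. Hence $\lambda\le0$ on the exponents of $f$.

Let $-M$ and $-N$ be the least exponents of $x_i$ and $x_j$ in $f$. Then $N>0$. By $(*)$ at $j$, there is an exponent $a$ with $a_j=-N$ and $a_i\ge qN-M$. If $M\le0$, then $\lambda(a)\ge N(q|\gamma_j|-\gamma_i)>0$. If $M>0$, then $(*)$ at $i$ gives an exponent $a'$ with $a_i'=-M$ and $a_j'\ge pM-N$, and
\[
\lambda(a)+\lambda(a')\ge N(q|\gamma_j|-2\gamma_i)+M(p\gamma_i-2|\gamma_j|)>0 .
\]
Both cases contradict $\lambda\le0$.
\end{proof}

\begin{Theorem}\label{thm:three}
If $n\le3$, then $V$ has at most two cluster structures. It has only one if $\s_0$ has a reddening sequence, and in particular if $n\le2$.
\end{Theorem}

\begin{proof}
Let $\s'$ be a seed of $R$. We show that $\Xi^+(\s')$ meets $\Xi^+(\s)$ or $\Xi^-(\s)$ for some $\s$ mutation equivalent to $\s_0$. The theorem then follows from Corollary~\ref{cor:cones}. Indeed, the positive cones of any cluster structure are then either all the positive cones, or all the negative cones, of the class of $\s_0$. A reddening sequence makes these two families equal.

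Choose $v\in\Xi^+(\s')$ such that the numbers $\gamma_l'=\gamma_l^{\s'}(v)$, $l\le n$, are linearly independent over $\QQ$. For any $\s$ and $k\le n$ we have $\gamma_k^\s(v)=\sum_{l\le n}E_{kl}\gamma_l'$. These $n$ numbers are again linearly independent. By Proposition~\ref{prop:linear}(b), the nonzero integers $E_{kl}$ in each sum have the same sign. So $|\gamma_k^\s(v)|$ lies in the set $\sum_l\ZZ_{\ge0}\gamma_l'$, which has finitely many elements below any bound.

Put $h_k=\gamma_k^\s(v)/\sqrt{d_k}$ and $b_{ij}=\e_{ij}\sqrt{d_i/d_j}=-b_{ji}$. Write $i\to j$ if $b_{ij}>0$. By \eqref{eq:g}, the mutation $\mu_k$ changes the sign of $h_k$ and acts on the other entries as follows. If $h_k>0$, it adds $b_{kj}h_k$ to $h_j$ for each $k\to j$. If $h_k<0$, it subtracts $b_{ik}|h_k|$ from $h_i$ for each $i\to k$.

Call an arrow $i\to j$ \emph{active} if $h_i>0>h_j$. By Lemma~\ref{lem:bad} and linear independence, an active arrow satisfies at least one of
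\[
{\rm(A)}\quad b_{ij}h_i<2|h_j|,\qquad\qquad{\rm(B)}\quad b_{ij}|h_j|<2h_i .
\]
Condition (A) says that $\mu_i$ decreases $|h_j|$, and (B) says that $\mu_j$ decreases $|h_i|$.

Choose $\s$ in the class of $\s_0$ so that the list of the $|h_k|$, sorted increasingly, is lexicographically least. If all $h_k$ have the same sign, we are done. Otherwise, since reversing all arrows and all signs preserves the rules above, we may assume that $h_n$ is the only negative entry. There are three cases.

\emph{No active arrow.} Then $\mu_n$ makes all entries positive, and we are done.

\emph{One active arrow $i\to n$.} The only absolute value changed by $\mu_n$ is $|h_i|$. By minimality (B) fails, so (A) holds. If there is a third vertex $l$ with $i\to l$, then $l$ is a sink. In that case $\mu_l$ only reverses the arrows at $l$ and changes no absolute value. So we may assume that there is no arrow $i\to l$. Now $\mu_i$ decreases $|h_n|$ and changes no other absolute value. This contradicts minimality.

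\emph{Two active arrows $1\to3$ and $2\to3$.} We may assume $b_{12}\ge0$. The only absolute value changed by $\mu_2$ is $|h_3|$. So (A) fails for $2\to3$, and (B) holds. The inequalities $b_{23}h_2\ge2|h_3|$ and $2h_2>b_{23}|h_3|$ give $h_2>|h_3|$. If (B) also held for $1\to3$, then $\mu_3$ would decrease both $|h_1|$ and $|h_2|$. So (A) holds for $1\to3$. Now $\mu_1$ preserves $|h_1|$, decreases $|h_3|$, and does not decrease $h_2$. Since $h_2>|h_3|$, the sorted list becomes smaller. This again contradicts minimality.
\end{proof}

\section{Cluster varieties with infinitely many cluster structures}\label{sec:inf}

\subsection{Flipping a Markov subquiver}

Let $\s$ be a seed whose mutable block is skew-symmetric with even entries, and take $d_k=1$. Following \cite{Z}, we form its \emph{double} $\tilde\s$. Each mutable index $i$ is replaced by two indices $i',i''$, and the frozen indices are kept. The entry between a copy of $i$ and a copy of $j$ is $\e_{ij}/2$. The entry between a copy of $i$ and a frozen $j$ is $\e_{ij}$.

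The double does not have full rank. We apply to it only the following facts about skew-symmetric cluster algebras \cite{DWZ,FZ,GHKK}. Cluster variables are Laurent polynomials with positive coefficients, and $c$-vectors are sign-coherent. The $g$-vectors determine the seed. They change by \eqref{eq:g}, which is the $(\max,+)$ tropicalization of the mutation rule for the $y_j$. Finally, after any sequence of mutations,
\begin{equation}\label{eq:sep}
y_j^{\rm new}=y^{c_j}\prod_lF_l(y)^{\e^{\rm new}_{jl}},
\end{equation}
where the $c_j$ and $F_l$ are the $c$-vectors and $F$-polynomials.

Let $\pi$ be the substitution $x_{i'},x_{i''}\mapsto x_i$. The group $\Pi=(\ZZ/2)^n$ acts on the labelled seeds in the class of $\tilde\s$, by exchanging both the initial variables $x_{i'},x_{i''}$ and the labels $i',i''$. Call a seed \emph{symmetric} if it is fixed by $\Pi$. Its matrix is then a double, and $\pi$ takes the same value on the variables in each pair. These values generate $K$ by the Laurent phenomenon. Since mutation preserves the rank of a matrix, we obtain a seed in $K$, the \emph{fold} of the symmetric seed.

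The operation $\mu_{k'}\mu_{k''}$ preserves symmetry and folds to $\mu_k$. So by the Laurent phenomenon,
\begin{equation}\label{eq:fold}
\text{$\pi$ maps each cluster variable of the double into $\up(\rr)$, for every fold $\rr$.}
\end{equation}
The $2$-form of the double pulls back to $2\omega$. Hence $d_k=1$ in every fold $\rr$. We call the numbers $g_k=\gamma^\rr_k(v)=\deg_vy_k$, $k\le n$, the \emph{$g$-coordinates} of $v$ in $\rr$. Repeated twice, they transform as $g$-vectors of the double do.

Let $J$ be a set of mutable vertices whose subquiver has a reddening sequence. The \emph{shift at $J$} of a seed is obtained by performing this sequence and relabelling within $J$, so that for $i\in J$ the $J$-part of the $i$th $g$-vector is $-e_i$. It does not depend on the sequence, it preserves the subquiver on $J$, and it is invertible. Suppose that $J$ is a \emph{source}, meaning that no arrow enters it from another mutable vertex. By sign-coherence, the shift then reverses the arrows leaving $J$ and preserves all other arrows between mutable vertices. Its $c$-vectors are $-e_i$ for $i\in J$ and $e_j$ for $j\notin J$.

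Now suppose that the quiver of $\s$ restricts to the Markov quiver on $S=\{1,2,3\}$, with $\e_{12}=\e_{23}=\e_{31}=2$. Its double on $\tilde S$ is the quiver of the four-punctured sphere. This has a maximal green sequence \cite[Section 5.1]{Z}, whose $F$-polynomials fold to
\begin{equation}\label{eq:F}
F_i=y_i(1+y_{i+2}+y_{i+1}y_{i+2})^2+(1-y_1y_2y_3)^2\qquad(i\bmod3).
\end{equation}
The shift at $\tilde S$ is characterized by its $g$-vectors, so it commutes with $\Pi$. Therefore it and its inverse preserve symmetry. We call the folded operation the \emph{flip} $\sigma$.

Let $\up_S(\s)$ be the upper cluster algebra obtained by freezing all vertices outside $S$.

\begin{Lemma}\label{lem:gens}
The ring $\up_S(\s)$ is generated by the $x_j^{\pm1}$, $j\notin S$, and the images under $\pi$ of nine cluster variables obtained from $\tilde\s$ by mutations in $\tilde S$.
\end{Lemma}

\begin{proof}
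For the Markov quiver with principal coefficients, the upper cluster algebra is generated by the frozen variables, their inverses, and
\[
x_i,\qquad x_i^{-1}F_i,\qquad x_ix_{i+1}^{-1}(1+y_{i+1}+y_iy_{i+1})\qquad(i\bmod3).
\]
This is \cite[Proposition 7.1.1]{MM}, in the form given in \cite[Section 5.1]{Z}.

For any coefficients of full rank, $(*)$ shows that $\up_S(\s)$ is spanned by its elements of the form $x^aH(y_1,y_2,y_3)$. It also shows that membership of such an element depends only on $H$ and $a_1,a_2,a_3$. Send the $i$th principal coefficient to the frozen part of $y_i$. Then every such element is a frozen monomial times the image of an element with principal coefficients. So the same nine expressions generate.

Up to frozen monomials, they are the images of the initial variables, of the variables of the shift, and of the variables with denominator $x_{i'}x_{(i+1)'}$ for the $A_2$ subquivers $i'\to(i+1)'$.
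\end{proof}

\begin{Proposition}\label{prop:flip}
We have $\up(\sigma\s)=\up(\s)$.
\end{Proposition}

\begin{proof}
Put $\s'=\sigma\s$. Lemma~\ref{lem:gens} and the Laurent phenomenon give $\up_S(\s)=\up_S(\s')$. We show that $\up(\s')\subset L(\mu_j\s)$ for each mutable $j\notin S$. By \eqref{eq:up} this gives $\up(\s')\subset\up(\s)$, and the same argument gives the opposite inclusion.

We know that $\up(\s')\subset L(\s)\subset L(\mu_j\s)[1/(1+y_j)]$. Let $P$ be a prime factor of the squarefree element $1+y_j$ of $L(\mu_j\s)$. It suffices to show that $\ord_P\ge0$ on $L(\mu_j\s')$, that is, that all variables of $\mu_j\s'$ have order $0$.

We have $\ord_Px_j=1$. For Laurent polynomials $h_a$ not involving $x_j$,
\[
\ord_P\sum_ah_ax_j^a=\min_a\,(a+\ord_Ph_a).
\]
The monomials $y_1,y_2,y_3,y_j$ are multiplicatively independent. So a Laurent polynomial in them is divisible by $P$ exactly as often as by $1+y_j$. Let $o(h)$ be the least exponent of $x_j$ in $h$, and let $H,H'$ denote Laurent polynomials in $y_1,y_2,y_3$. We conclude that
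\begin{equation}\label{eq:ord}
\ord_Ph=o(h)\ \text{ if }h=x^aH,\qquad \ord_Ph\le o(h)+1\ \text{ if }h=x^a(H+y_jH').
\end{equation}

For $i\in S$, the variable $x_i'$ has the first form. In each exchange relation at a vertex of $\tilde S$ along the shift, one of the two monomials involves neither $x_{j'}$ nor $x_{j''}$. By positivity and induction, $o(x_i')=0$. So $\ord_Px_i'=0$.

It remains to treat the new variable $h/x_j$ of $\mu_j\s'$, where $h$ is the exchange binomial. By positivity $o(h)=0$. The ratio $y_j'/y_j$ is a rational function of $y_1,y_2,y_3$, so $h$ has the second form in \eqref{eq:ord}. Hence $\ord_P(h/x_j)\le0$. But $h/x_j\in\up(\s)$ by \eqref{eq:fold}, so its order is $0$.
\end{proof}

For a polynomial $F$, write $F[g]=\max\langle\nu,g\rangle$, where $\nu$ runs through the exponents of $F$. Put $\alpha=g_1+g_2+g_3$. If $S$ is a source, then by \eqref{eq:sep} the flip acts on $g$-coordinates by
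\begin{equation}\label{eq:tropflip}
g_i\mapsto-g_i+\sum_{l\in S}\e_{il}F_l[g]\quad(i\in S),\qquad
g_j\mapsto g_j+\sum_{l\in S}\e_{lj}F_l[g]\quad(j\notin S).
\end{equation}
In particular $\alpha\mapsto-\alpha$. By \eqref{eq:F} we have $F_l[g]\ge2[\alpha]_+$.

\begin{Lemma}\label{lem:half}
Let $\rr$ be mutation equivalent to $\s$. In the $g$-coordinates of $\s$, we have $\alpha>0$ on $\Xi^+(\rr)$ and $\alpha<0$ on $\Xi^-(\rr)$.
\end{Lemma}

\begin{proof}
In these coordinates, $\Xi^+(\rr)$ is the open cone spanned by the $g$-vectors of $\rr$. The $S$-part of the $g$-vector of a cluster monomial is the $g$-vector of a cluster monomial for the subquiver on $S$. This is the enough $g$-pairs property of Cao and Li \cite[Section 4]{CL}, a consequence of \cite{Mu}. For the Markov quiver, \eqref{eq:g} preserves $\alpha$, so these vectors have $\alpha\ge0$. The inequality is strict on an open cone. The claim for $\Xi^-$ follows because \eqref{eq:g} is unchanged when $\e$ and $\gamma$ both change sign.
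\end{proof}

\subsection{Finite generation and the full Fock--Goncharov conjecture for $Q_n$}

From now on $\s_0$ has quiver $Q_n$, with $n\ge4$. The set $S$ is a source. After the flip, the vertices $4,5,\dots,n$ become sources in turn. So $\mu_n\cdots\mu_4\sigma\s_0$ is the fold of $\tilde\s_0[1]$, where $[1]$ denotes the shift at the set of all mutable vertices. Indeed, on vectors that start in the negative orthant, each step changes only the signs of its own coordinates.

\begin{Proposition}\label{prop:fg}
The ring $R$ is finitely generated. With principal coefficients, $T_{\cC^-}$ is open in $V$ and the full Fock--Goncharov conjecture holds: all theta functions are regular, and they form a basis of $R$.
\end{Proposition}

\begin{proof}
Let $R_0\subset R$ be generated by the frozen variables and their inverses, the nine elements of Lemma~\ref{lem:gens}, and $x_j,x_j^*$ for $4\le j\le n$. Put $X_3=x_1x_2x_3$, and $X_j=x_j$ for $4\le j\le n$. The exchange relation at $j\ge4$ reads
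\[
x_jx_j^*=({\rm unit})\prod_{l>j}X_l^2+({\rm unit})\prod_{l<j}X_l^2 .
\]
A prime ideal of $R_0$ contains at most one $X_l$, as one sees from this relation for the largest $j$ with $X_j$ in the ideal. So the elements $Y_j=\prod_{l\ne j}X_l$ generate the unit ideal. By Lemma~\ref{lem:gens}, $R_0[1/Y_3]$ contains $\up_S(\s_0)\supset R$. For $j\ge4$, by $(*)$, $R_0[1/Y_j]$ contains $L(\s_0)\cap L(\mu_j\s_0)\supset R$. Hence $R=R_0$.

Now take principal coefficients. By \cite[Section 3.3]{Z}, a path in $\mathfrak D$ lifts to a path in the scattering diagram of the double, and $\pi$ intertwines the two path-ordered products. So the elements $\pp_{-,+}(x_i^{-1})$ are the variables of the fold of $\tilde\s_0[1]$. This is a seed of $R$ by Proposition~\ref{prop:flip}. Thus $T_{\cC^-}$ is open in $V$.

In particular the theta functions $\vartheta_{\pm e_i}$ are regular. The indices of regular theta functions are closed under addition, and these functions are a basis of a subalgebra of $R$ \cite[Theorem 0.3]{GHKK}. So all theta functions are regular, and it remains to show that each generator $f$ of $R_0$ lies in their span.

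Apart from units, $f$ is the image of a cluster variable of the double. So its expansion at every generic point of $\mathfrak D$ has non-negative coefficients. Write $f$ as a formal sum $\sum c_q\vartheta_q$. Then $c_q$ is the coefficient of $x^q$ in the expansion of $f$ at a generic point near $q$; see \cite[proof of Proposition 6.4]{GHKK} or \cite{Ma}. So $c_q\ge0$. Since theta functions have non-negative coefficients and $f$ is a Laurent polynomial, the sum is finite.
\end{proof}

\subsection{Infinitely many non-equivalent cluster structures}

The operation $\mu_4\sigma$ preserves the subquiver on $\{1,2,3,4\}$. So we can define
\[
\s_k=(\mu_4\sigma)^k\s_0\qquad(k\in\ZZ).
\]
These are seeds of $R$ by Proposition~\ref{prop:flip}. Let $\cK_k$ be the mutation class of $\s_k$. It also contains $\sigma\s_{k-1}$.

For $v\in V^{\rm trop}$, put $\alpha_k=g_1+g_2+g_3$ and $\beta_k=-g_4$, computed in $\s_k$. The way in which $g_1,\dots,g_4$ change depends only on the subquiver on $\{1,2,3,4\}$, in which $S$ is a source. So \eqref{eq:tropflip} and \eqref{eq:g} give
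\begin{equation}\label{eq:rec}
\beta_{k+1}\ge-\beta_k+12[\alpha_k]_+,\qquad \alpha_{k+1}=-\alpha_k+6[\beta_{k+1}]_+ .
\end{equation}
Apply Lemma~\ref{lem:half} to $\sigma\s_{k-1}$ and to $\s_k$. For every $\rr\in\cK_k$ we get
\begin{equation}\label{eq:side}
\alpha_{k-1}<0\ \text{ on }\Xi^+(\rr),\qquad \alpha_k<0\ \text{ on }\Xi^-(\rr).
\end{equation}

\begin{Lemma}\label{lem:growth}
If $\alpha_l<0$, then $\alpha_k>0$ for all $k>l$. For $k\ge l+2$ we also have
\[
5\beta_k\le\alpha_k\le6\beta_k,\qquad \beta_k\ge55^{k-l-2}|\alpha_l| .
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:rec}, $\alpha_{l+1}\ge|\alpha_l|$ and $\alpha_{l+1}\ge5\beta_{l+1}$. Suppose that $\alpha_k>0$ and $\alpha_k\ge5\beta_k$. Then $\beta_{k+1}\ge11\alpha_k$. So $\alpha_{k+1}=6\beta_{k+1}-\alpha_k$ lies between $5\beta_{k+1}$ and $6\beta_{k+1}$, and is at least $55\alpha_k$. The lemma follows by induction.
\end{proof}

\begin{Theorem}\label{thm:inf}
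The classes $\cK_k$, $k\in\ZZ$, give pairwise non-equivalent cluster structures on $V$.
\end{Theorem}

\begin{proof}
Suppose that $\cK_k$ and $\cK_l$ share a torus. By Corollary~\ref{cor:cones}(b) they share a positive cone. By \eqref{eq:side}, both $\alpha_{k-1}$ and $\alpha_{l-1}$ are negative on it. Lemma~\ref{lem:growth} forces $k=l$.
\end{proof}

\subsection{Infinitely many mutation classes of quivers}

For cluster monomials $u,u'$ of a skew-symmetric cluster algebra, the number
\[
(u\,\|\,u')=F_u[g_{u'}]+F_{u'}[g_u]
\]
does not depend on the seed in which the $F$-polynomials and $g$-vectors are computed \cite[Theorem 1.2]{Cao}. Both summands are non-negative. Suppose that $g_u$ has $i$th entry $-a<0$. By $(*)$ with principal coefficients, the restriction of $F_u$ to the $y_i$-axis is a nonzero multiple of $(1+y_i)^a$. If $g_{u'}$ has $i$th entry $a'>0$, it follows that
\begin{equation}\label{eq:Finv}
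(u\,\|\,u')\ge aa' .
\end{equation}

\begin{Theorem}\label{thm:types}
If $n\ge5$, then any given quiver occurs in only finitely many of the classes $\cK_{-k}$, $k\ge1$. So the quivers of these cluster structures lie in infinitely many mutation classes.
\end{Theorem}

\begin{proof}
Let $\rr\in\cK_{-k}$ be the fold of the symmetric seed $\tilde\rr$. The shift $[1]$ exists for every seed of the double and commutes with mutations \cite{GS,Mu}. Let $u^+$ and $u^-$ be the products of the mutable variables of $\tilde\rr$ and of $\tilde\rr[1]$. Computing in $\tilde\rr$, we see that $\kappa(\rr)=(u^-\,\|\,u^+)$ depends only on the quiver of $\rr$. We show that $\kappa(\rr)\ge55^{2k-2}$, which proves the theorem.

Choose $v^\pm\in V^{\rm trop}$ with $g$-coordinates $\pm(1,\dots,1)$ in $\rr$. In every fold, the $g$-coordinates of $v^\pm$ are the entries of the $g$-vector of $u^\pm$. Put $\beta=\beta_1(v^-)$. By \eqref{eq:side} and Lemma~\ref{lem:growth},
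\begin{equation}\label{eq:est}
\beta\ge55^{k-1},\qquad \alpha_1(v^-)\ge5\beta,\qquad \alpha_0(v^+)\le6\beta_0(v^+).
\end{equation}

Since $[1]$ commutes with mutations, the $g$-coordinates of $v^+$ in $\s_0$ equal those of $v^-$ in $\mu_n\cdots\mu_5\s_1$. For $j\ge5$, let $t_j$ be the $j$th coordinate of $v^-$ just before $\mu_j$ is applied, and put $W=\sum_j[t_j]_+$. At that moment $j$ is a source, so $\mu_j$ adds $2[t_j]_+$ to all other coordinates. Hence, in $\s_0$,
\[
\alpha_0(v^+)=\alpha_1(v^-)+6W,\qquad \beta_0(v^+)=\beta-2W,\qquad g_5(v^+)\ge-W .
\]
With \eqref{eq:est} this gives $5\beta+6W\le6\beta-12W$. So $W\le\beta/18$.

Finally we compute the fifth coordinates in the seed $\sigma\s_0=\mu_4\s_1$. By \eqref{eq:g}, that of $v^-$ is $t_5-2\beta\le-\beta$. By \eqref{eq:tropflip}, that of $v^+$ is at least $-W+12\alpha_0(v^+)\ge\beta$. Now \eqref{eq:Finv} gives $\kappa(\rr)\ge\beta^2\ge55^{2k-2}$.
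\end{proof}

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{BFZ} Berenstein A., Fomin S., Zelevinsky A., Cluster algebras III: Upper bounds and double Bruhat cells, \emph{Duke Math. J.} \textbf{126} (2005), 1--52.

\bibitem{Cao} Cao P., $F$-invariant in cluster algebras, arXiv:2306.11438.

\bibitem{CKQ} Cao P., Keller B., Qin F., The valuation pairing on an upper cluster algebra, \emph{J. Reine Angew. Math.} \textbf{806} (2024), 71--114.

\bibitem{CL} Cao P., Li F., The enough $g$-pairs property and denominator vectors of cluster algebras, \emph{Math. Ann.} \textbf{377} (2020), 1547--1572, arXiv:1803.05281.

\bibitem{CMMM} Cheung M.-W., Magee T., Mandel T., Muller G., Valuative independence and cluster theta reciprocity, arXiv:2505.09585.

\bibitem{Co} Corti A., Cluster varieties and toric specializations of Fano varieties, arXiv:2304.04141.

\bibitem{DWZ} Derksen H., Weyman J., Zelevinsky A., Quivers with potentials and their representations II: Applications to cluster algebras, \emph{J. Amer. Math. Soc.} \textbf{23} (2010), 749--790.

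\bibitem{FZ} Fomin S., Zelevinsky A., Cluster algebras IV: Coefficients, \emph{Compos. Math.} \textbf{143} (2007), 112--164.

\bibitem{GSV} Gekhtman M., Shapiro M., Vainshtein A., Cluster algebras and Weil--Petersson forms, \emph{Duke Math. J.} \textbf{127} (2005), 291--311.

\bibitem{GS} Goncharov A., Shen L., Donaldson--Thomas transformations of moduli spaces of $G$-local systems, \emph{Adv. Math.} \textbf{327} (2018), 225--348.

\bibitem{GHK} Gross M., Hacking P., Keel S., Birational geometry of cluster algebras, \emph{Algebr. Geom.} \textbf{2} (2015), 137--175.

\bibitem{GHKK} Gross M., Hacking P., Keel S., Kontsevich M., Canonical bases for cluster algebras, \emph{J. Amer. Math. Soc.} \textbf{31} (2018), 497--608.

\bibitem{KS} Kontsevich M., Soibelman Y., Wall-crossing structures in Donaldson--Thomas invariants, integrable systems and mirror symmetry, in Homological Mirror Symmetry and Tropical Geometry, Springer, 2014, 197--308.

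\bibitem{Ma} Mandel T., Theta bases are atomic, \emph{Compos. Math.} \textbf{153} (2017), 1217--1219.

\bibitem{MQ} Mandel T., Qin F., Bracelets bases are theta bases, arXiv:2301.11101.

\bibitem{MM} Matherne J.P., Muller G., Computing upper cluster algebras, \emph{Int. Math. Res. Not.} \textbf{2015} (2015), 3121--3149.

\bibitem{Mu} Muller G., The existence of a maximal green sequence is not invariant under quiver mutation, \emph{Electron. J. Combin.} \textbf{23} (2016), Paper 2.47.

\bibitem{NZ} Nakanishi T., Zelevinsky A., On tropical dualities in cluster algebras, \emph{Contemp. Math.} \textbf{565} (2012), 217--226.

\bibitem{P} Plamondon P.-G., Generic bases for cluster algebras from the cluster category, \emph{Int. Math. Res. Not.} \textbf{2013} (2013), 2368--2420.

\bibitem{Y} Yurikusa T., Density of $g$-vector cones from triangulated surfaces, \emph{Int. Math. Res. Not.} \textbf{2020} (2020), 8081--8119.

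\bibitem{Z} Zhou Y., Cluster structures and subfans in scattering diagrams, \emph{SIGMA} \textbf{16} (2020), 013, 35 pages, arXiv:1901.04166.

\end{thebibliography}

\end{document}
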